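# The Deffuant model on ℤ at the critical confidence bound and without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirscher showed that the Deffuant model on $\mathbb Z$ with bounded i.i.d. opinions in $\mathbb R^k$ has critical confidence bound $\max\{R,h\}$, where $R$ is the radius of the initial law and $h$ its largest gap. He left open the critical case, and unbounded laws without an expectation. We settle the second problem completely. For the first, we prove that when $R>h$, strong consensus holds at criticality for every support and almost every position of the mean. In dimension one, this leads to the full phase diagram whenever the mean is not the midpoint of the range. We also prove critical consensus for the uniform law on $[0,1]^k$, $k\ge2$, and show that the critical behaviour is not determined by the support and the mean.

## 1. Introduction

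Fix $\theta>0$, $\mu\in(0,\frac12]$ and a probability measure $\nu$ on $\mathbb R^k$ that is not a point mass. The initial opinions $\xi_u=\eta_0(u)$, $u\in\mathbb Z$, are i.i.d. with law $\nu$. Each edge carries an independent rate-one Poisson clock. When an edge with opinions $x,y$ rings and $|x-y|\le\theta$, the edge is *used*: the opinions become $x+\mu(y-x)$ and $y+\mu(x-y)$. Here $|\cdot|$ is the Euclidean norm, and $B[x,r]$ denotes a closed ball.

An edge is *finally blocked* if the distance across it exceeds $\theta$ at all large times. *No consensus* means that finally blocked edges exist almost surely. *Strong consensus* means that almost surely $\eta_t(u)\to m:=\mathbb E\xi_0$ for all $u$.

For bounded $\nu$, put $R=\max_{y\in\operatorname{supp}\nu}|y-m|$ and $\sigma^2=\mathbb E|\xi_0-m|^2$. Following [4], let $\mathscr D_\theta$ be the set of $x$ such that, for every $\delta>0$, some finite path with opinions in $\operatorname{supp}\nu$ can be brought entirely into $B[x,\delta]$ by finitely many permitted updates. Put $h=\inf\{\theta:\mathscr D_\theta\text{ is connected}\}$. For $k=1$, this is the length of the largest gap in the support.

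### Previous results

* For the uniform law on $[0,1]$, the critical value is $\frac12$ (Lanchier [1], Häggström [2]).
* For bounded $\nu$, there is no consensus if $\theta<\theta_c:=\max\{R,h\}$, and strong consensus if $\theta>\theta_c$. This is due to Häggström and Hirscher [3] for $k=1$, and is the main theorem of Hirscher [4, Theorem 3.9] for general $k$.
* If some unbounded coordinate of $\xi_0$ has an expectation in $[-\infty,\infty]$, there is no consensus for any $\theta$ [3, 4]. Both papers list the remaining unbounded laws as unsolved.
* If $k=1$ and $\theta=h>R$, there is strong consensus when both endpoints of the largest gap are atoms, and no consensus otherwise [3, Proposition 2.4]. One planar law with $\theta=h>R$ is treated in [4, Example 3.11]; there the outcome depends on $\mu$.

I know of no earlier result at $\theta=R>h$. Later work, such as [5, 6], concerns other opinion spaces or averaging without a confidence bound.

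### New results

All results hold for every $\mu\in(0,\frac12]$.

**Theorem 1.** *If $\nu$ has unbounded support, there is no consensus for any $\theta$.*

Thus the critical value is now known for every law on $\mathbb R^k$, including the Cauchy law. For bounded laws, consider the condition

**(B)** $\operatorname{supp}\nu$ lies in a closed ball that is a proper subset of $B[m,R]$.

**Theorem 2.** *Let $\nu$ be bounded. Strong consensus holds at $\theta=\theta_c=R$ in each of the following cases.*

*(a) $h<R$ and (B) holds.*

*(b) $m\in\operatorname{supp}\nu$ and $\limsup_{\varepsilon\downarrow0}\varepsilon^{-2}\,\nu\{y:|y-m|\ge R-\varepsilon\}<1/(4\sigma^2)$.*

*(c) $\nu$ is uniform on $[0,1]^k$ with $k\ge2$.*

**Theorem 3.** *There is no consensus at $\theta=\theta_c$ in each of the following cases.*

*(a) $\nu$ is bounded and atomless, and $h\ge R$.*

*(b) $\nu=\frac q2(\delta_0+\delta_1)+(1-q)\,\mathrm{Unif}[0,1]$ with $\frac23<q<1$. Here $\theta_c=R=\frac12$ and $h=0$.*

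The law $\mathrm{Beta}(3,3)$ satisfies Theorem 2(b) and has the same support and mean as the laws in Theorem 3(b). So support and mean, which determine $\theta_c$, do not determine the behaviour at $\theta_c$.

**Corollary 4.** *Let $\nu$ be bounded.*

*(i) Let $k=1$, and suppose $m$ is not the midpoint of $\operatorname{conv}(\operatorname{supp}\nu)$. Strong consensus holds if $\theta\ge R$ and every gap of the support either is shorter than $\theta$, or has length $\theta$ and atoms at both ends. Otherwise there is no consensus.*

*(ii) Let $\nu$ be atomless and satisfy (B). Strong consensus holds if $\theta\ge R$ and $\theta>h$. Otherwise there is no consensus.*

*(iii) For each fixed compact support $S$, condition (B) holds for Lebesgue-almost every position of $m$ in the affine hull of $S$.*

Some critical cases are not covered. In particular, the uniform law on $[0,1]$ at $\theta=\frac12$ remains open.

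The main new tool is a bound, obtained from total positivity, on the total flow through a blocked edge (Lemmas 6 and 8). It reduces the critical case to questions about the random walk with steps $\xi_u$.

## 2. Preliminaries

For a finite interval $I\subset\mathbb Z$, write $|I|$ for its size, $\zeta(I)=\sum_{u\in I}\zeta_u$ and $\bar\zeta(I)=\zeta(I)/|I|$. Positive constants $c,C$ may change from line to line.

Up to any finite time, the edges that have not rung cut $\mathbb Z$ into finite pieces. The process is a shift-equivariant function of i.i.d. data, so it is ergodic. The first lemma is standard (cf. [2, Proposition 6.1]).

**Lemma 5.** *Almost surely, an edge that is never used is finally blocked. If $\nu$ is bounded, then almost surely each edge is finally blocked or the distance across it tends to $0$.*

*Proof.* The distance across $e$ changes only when $e$ or an adjacent edge rings. Given the past, the next such ring is on $e$ with probability $\frac13$. By the conditional Borel–Cantelli lemma, if the distance lies in $[\delta,\theta]$ at arbitrarily large times, then $e$ is used infinitely often at such a distance. Taking $\delta=0$ gives the first claim.

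A use at distance $d$ lowers the sum of the squared norms by $2\mu(1-\mu)d^2$. By translation invariance, the expected total loss on $e$ is at most $\mathbb E|\xi_0|^2$. So for $0<\delta<\theta/2$, the distance eventually avoids $[\delta,\theta]$. Its upward jumps are at most $\theta/2$, so it eventually stays above $\theta$ or stays below $\delta$. ∎

If finally blocked edges exist with positive probability, they almost surely have positive density. They then cut $\mathbb Z$ into finite *clusters*, and the ergodic theorem gives
$$\text{the longest cluster meeting }[-n,n]\text{ has length }o(n).\tag{1}$$
For bounded $\nu$, Lemma 5 and conservation of the sum show that the opinions in a finite cluster converge to a common limit.

Let $T_e$ be the matrix of an update on $e$. An *averaging matrix* is a $\mathbb Z\times\mathbb Z$ matrix that is block diagonal along finite intervals, each block being a finite product of matrices $T_e$. Such a matrix is doubly stochastic, and $\eta_t=W_t\xi$ for a random averaging matrix $W_t$. For an averaging matrix $W$, define
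$$\Phi(z)=\sum_{x\le z<y}W(x,y)=\sum_{y\le z<x}W(x,y).$$
The representation $\eta_t=W_t\xi$, the shape of the rows, and the bound on $|z-u|$ below go back to Häggström's "sharing a drink" procedure [2].

**Lemma 6.** *Let $W$ be an averaging matrix.*

*(i) For each finite interval $J$, the sequence $\sum_{x\in J}W(x,\cdot)$ is unimodal. If $z$ is an endpoint of a block, then $W(z,\cdot)$ is monotone on that block, with maximum at $z$.*

*(ii) If $W(z,u)=w>0$, then $|z-u|+1$, $\Phi(z-1)$ and $\Phi(z)$ are all at most $1/w$.*

*Proof.* (i) On the successive differences of a sequence, $T_e$ acts by $d_e\mapsto(1-2\mu)d_e$ and $d_{e\pm1}\mapsto d_{e\pm1}+\mu d_e$. This preserves the property that no negative difference precedes a positive one. Within a block, it also preserves monotonicity. Apply this to $\mathbf 1_J$ and to $\mathbf 1_{\{z\}}$.

(ii) Since $\mu\le\frac12$, all $2\times2$ minors of $T_e$ are nonnegative. By Cauchy–Binet, the same holds for $W$. By reflection, assume $u\le z$. For $x\le z$ and $y\ge u$ we have $W(x,y)\,w\le W(x,u)W(z,y)$. Summing gives
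$$\sum_{x\le z,\ y\ge u}W(x,y)\le1/w.$$
The left side is at least $\Phi(z-1)$ and at least $\Phi(z)$. Its columns $y>z$ contribute $\Phi(z)$, and its columns $u\le y\le z$ contribute at least $z-u+1-\Phi(z)$. So it is also at least $z-u+1$. ∎

Let $w$ be a finitely supported unimodal probability vector with maximum $w^*$. Its level sets $I_\tau=\{y:w(y)>\tau\}$ are intervals, and
$$\sum_yw(y)\zeta_y=\int_0^{w^*}\zeta(I_\tau)\,d\tau,\qquad\int_0^{w^*}|I_\tau|\,d\tau=1.\tag{2}$$
In particular, $\sum_y w(y)\zeta_y$ is a convex combination of the averages $\bar\zeta(I_\tau)$.

**Lemma 7.** *For bounded $\nu$ and any $\theta$, there is either no consensus or strong consensus.*

*Proof.* Take $m=0$ and suppose there are almost surely no finally blocked edges. By Lemma 5, $\eta_t(0)-\bar\eta_t([-n,n])\to0$ for each $n$.

The weights of $\bar\eta_t([-n,n])$ are unimodal with $w^*\le1/(2n+1)$. By Lemma 6(ii), each $y\in I_\tau$ satisfies $|y|\le n+1/\tau\le2/\tau$. Almost surely there is $K<\infty$ with $|\xi(I)|\le Ks^{2/3}$ for all $s\ge1$ and all intervals $I\subset[-s,s]$. So (2) gives $|\bar\eta_t([-n,n])|\le CKn^{-1/3}$ for all $t$. Let $t\to\infty$ and then $n\to\infty$. ∎

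We also use the following facts for bounded $\nu$ [4, Lemmas 3.3 and 3.5(c)].

**(H)** The set $\mathscr D_\theta$ is closed and increases with $\theta$, and $\operatorname{supp}\nu\subset\mathscr D_\theta\subset\operatorname{conv}(\operatorname{supp}\nu)$. Its components are convex and at distance at least $\theta$ from one another.

## 3. Proof of Theorem 1

The idea is that the sites which ever connect to a moderate opinion carry finite mean mass, even if $\mathbb E|\xi_0|=\infty$.

Put $X_u=|\xi_u|$ and choose $K$ with $p:=\mathbb P(X_0>K)\in(0,1)$. Call $u$ *low* if $X_u\le K$, and *high* otherwise. A *history* of length $n$ is a sequence $G_1,\dots,G_n$ of disjoint finite intervals with the following property. Each $G_i$ either is a single low site, or consists of high sites and satisfies
$$\max_{G_i}X\le\theta|G_i|+\bar X(I)\tag{3}$$
for some interval $I\subset G_1\cup\dots\cup G_{i-1}$ adjacent to $G_i$. Histories depend only on $X$.

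**Step 1. A site joined to a low site by used edges is covered by a history.** A *group* is a component of the graph of edges used so far. The convex hull of the initial opinions in a group $G$ contains its current opinions. By induction over mergers, this hull has diameter at most $\theta(|G|-1)$.

Suppose $G$ merges with a group $G'$ through the endpoint $z$ of $G'$. By Lemma 6(i) and (2), the opinion at $z$ just before the merger has norm at most $\bar X(I)$, for some interval $I\subset G'$ with endpoint $z$. Hence $\max_GX\le\theta|G|+\bar X(I)$.

Now take a group that contains a low site. List its low sites. Then list its earlier all-high groups, in the order in which they merged with a group containing a low site. This is a history covering the group.

**Step 2. A uniform bound on the mass.** Let $Z_u^n=X_u$ if $u$ is covered by a history of length at most $n$, and $Z_u^n=0$ otherwise. Put $a_n=\mathbb EZ_0^n$, so $a_0=0$.

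For a finite interval $G$, let $M_G^n$ be the supremum of $\bar X(I)$ over intervals $I$ adjacent to $G$ that are covered by a history of length at most $n$ disjoint from $G$. Set $\sup\emptyset=0$. Then $M_G^n$ is independent of $(X_u)_{u\in G}$. On each such $I$ we have $X=Z^n$. The maximal ergodic inequality, applied on both sides of $G$, gives
$$\mathbb P(M_G^n\ge y)\le2a_n/y\qquad(y>0).$$
Consequently $x\,\mathbb P(M_G^n\ge x-\theta|G|)\le\theta|G|+\min(x,2a_n)$ for $x\ge0$.

If $0$ is high and is covered by a history of length at most $n+1$, then $X_0\le\theta|G|+M_G^n$ for some all-high interval $G\ni0$. Summing over $G$,
$$a_{n+1}\le K+\sum_{g\ge1}g\,p^{g-1}\,\mathbb E\big[\theta g+\min(X_0,2a_n)\big]\le C+C\,\mathbb E\min(X_0,2a_n).$$
By dominated convergence, $\mathbb E\min(X_0,2a)=o(a)$ as $a\to\infty$. Choose $A$ with $C+C\,\mathbb E\min(X_0,2A)\le A$. By induction, $a_n\le A$ for all $n$.

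**Step 3. Conclusion.** For $x>K$, the same union bound with $n\to\infty$ gives
$$\mathbb P(0\text{ is covered by a history}\mid X_0\ge x)\le\sum_{g\ge1}g\,p^{g-1}\min\Big\{1,\frac{2A}{(x-\theta g)_+}\Big\}.$$
The right side tends to $0$ as $x\to\infty$. So with positive probability, $0$ is never joined to a low site. Then some edge is never used. Lemma 5 and ergodicity finish the proof. ∎

## 4. The limiting opinion of a cluster

In Sections 4–6, $\nu$ is bounded and we normalise so that $m=0$ and $\theta=R=1$.

Hoeffding's inequality, applied to each coordinate, gives
$$\mathbb P\big(|\xi(I)|>\tfrac14|I|+s\big)\le Ce^{-c(|I|+s)}\qquad(s\ge0).\tag{4}$$
Call a sequence $Y_1,Y_2,\dots$ *$N$-regular* if
$$|Y(I)|\le\tfrac14|I|+\tfrac1{16}(j+N)^{1/20}\quad\text{for all }j\ge1\text{ and all intervals }I\subset[1,j].$$
For even $N$ and $J=(v,v+N]$, put $v^*=v+N/2$. The *outward sequences* of $\zeta$ from $J$ are $(\zeta_{v+1-j})_{j\ge1}$ and $(\zeta_{v+N+j})_{j\ge1}$.

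**Lemma 8.** *There is an absolute constant $N_0$ such that the following holds for even $N\ge N_0$. Let $\zeta:\mathbb Z\to B[0,1]$ satisfy $|\zeta_u|\le\frac14$ on $J=(v,v+N]$, and let both outward sequences be $N$-regular. Suppose that for each large $t$, $\eta_t=W\zeta$ for some averaging matrix $W$. Suppose $v^*$ lies in a finite cluster $\mathcal C=[a,b]$ of size $\ell$ with limiting opinion $x$. Then:*

*(i) $|\mathcal C\cap J|\ge N/3$;*

*(ii) $|\ell x-\zeta(\mathcal C)|\le12\,\ell^{1/10}$;*

*(iii) some $u\le v$ satisfies $|u-a|\le7\ell^{1/10}$ and $|\zeta_u-x|\ge1$.*

*Proof.* Call $\lambda\ge1$ a *scale for $z$* if
$$|\zeta(I)|\le\tfrac14|I|+\tfrac18\sqrt s\quad\text{for all }s\ge\lambda\text{ and all intervals }I\subset[z-s,z+s].$$
Let $d=\operatorname{dist}(z,J)$. Splitting $I\subset[z-s,z+s]$ into at most three parts gives
$$|\zeta(I)|\le\tfrac14|I|+\tfrac18(N+d+s)^{1/20}.$$
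Hence $\lambda(z):=2(N+d)^{1/10}$ is a scale for $z$. If $|z-v^*|\le N/5$, then even $1$ is a scale: for $s\le N/4$ we have $I\subset J$, and for $s>N/4$ we have $N+s\le s^{10}$.

Let $w^*=\max_yW(z,y)$. We claim:
$$\text{if }\lambda\text{ is a scale for }z\text{ and }|(W\zeta)_z|>\tfrac12,\text{ then }w^*>1/\lambda.\tag{5}$$
By Lemma 6(ii), the level sets of $W(z,\cdot)$ satisfy $I_\tau\subset[z-1/\tau,z+1/\tau]$. If $w^*\le1/\lambda$, then (2) gives $|(W\zeta)_z|\le\frac14+\frac18\int_0^{w^*}\tau^{-1/2}d\tau\le\frac12$. This proves (5).

(i) An edge with distance greater than $1$ has an endpoint whose opinion has norm greater than $\frac12$. By (5) with $\lambda=1$, that endpoint is not within $N/5$ of $v^*$. So $\mathcal C$ contains all sites within $N/5$ of $v^*$.

(ii) For $z\in\{a-1,a,b,b+1\}$ we have $N+d\le4\ell$, so $\lambda(z)\le3\ell^{1/10}$. For large $t$, both boundary edges of $\mathcal C$ are blocked. So (5) and Lemma 6(ii) give $\Phi(a-1),\Phi(b)\le3\ell^{1/10}$. Moreover,
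$$\eta_t(\mathcal C)-\zeta(\mathcal C)=\sum_{z\in\mathcal C,\,y\notin\mathcal C}W(z,y)\zeta_y-\sum_{z\notin\mathcal C,\,y\in\mathcal C}W(z,y)\zeta_y.$$
This has norm at most $2\Phi(a-1)+2\Phi(b)$. Let $t\to\infty$.

(iii) Since $1$ is a scale for $v^*$, we have $|\zeta(\mathcal C)|\le\ell/4+\sqrt\ell/8$. By (i) and (ii), $|x|\le\frac13$ if $N_0$ is large.

Put $z=a-1$ and $\lambda=\lambda(z)$, and fix $\varepsilon\in(0,\frac16)$. For large $t$ we have $|\eta_t(z)-x|>1-\varepsilon$, so $|\eta_t(z)|>\frac12$. By (5) and Lemma 6(ii), the row $W(z,\cdot)$ attains its maximum within $\lambda$ of $z$.

By (2), some level set $I$ of this row satisfies $|\bar\zeta(I)-x|>1-\varepsilon$. It lies within $\lambda+|I|$ of $z$, so
$$\tfrac12|I|<|\zeta(I)|\le\tfrac14|I|+\tfrac18(\lambda+|I|).$$
Thus $|I|<\lambda$, and some $u$ with $|u-z|\le2\lambda$ has $|\zeta_u-x|>1-\varepsilon$. There are finitely many candidates $u$, so one of them has $|\zeta_u-x|\ge1$.

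For this site, $|u-a|\le2\lambda+1\le7\ell^{1/10}$. Also $|\zeta_u|\ge\frac23$, so $u\notin J$. Finally, $u\le v^*-d+4(N+d)^{1/10}\le v+N$. Hence $u\le v$. ∎

## 5. Proof of Theorem 2(a)

Call $x$ *preparable* if for every $\delta>0$ there is $N$ such that the following has positive probability: the two boundary edges of $(0,N]$ do not ring during $[0,1]$, and $|\eta_1(u)-x|\le\delta$ for all $u\in(0,N]$. By concatenation, every multiple of such an $N$ also works.

If $h<\theta$, every point of $\operatorname{conv}(\operatorname{supp}\nu)$ is preparable. Indeed, by (H), $\mathscr D_{\theta'}=\operatorname{conv}(\operatorname{supp}\nu)$ for some $\theta'<\theta$. A sequence of updates permitted at $\theta'$ is still permitted at $\theta$ after moving each initial opinion by at most $\varepsilon\le(\theta-\theta')/2$. The outcome moves by at most $\varepsilon$. Any prescribed finite sequence of rings has positive probability.

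It therefore suffices to prove the following.

**Proposition 9.** *If (B) holds, $\theta=R$, and every point of $\operatorname{conv}(\operatorname{supp}\nu)$ is preparable, then strong consensus holds.*

*Proof.* Suppose not. By Lemma 7, all clusters are finite and (1) holds.

**Step 1. Geometry.** The support contains a unit vector $\mathbf e$, so the ball in (B) is internally tangent to $B[0,1]$ at $\mathbf e$. Hence, for some $r\in(0,\frac18]$ and $x_0=r\mathbf e$, all opinions always lie in $B[x_0,1-r]$. The boundary edges of a cluster are finally blocked, so
$$\text{the limit }x\text{ of any cluster satisfies }|x-x_0|\ge r.\tag{6}$$
The point $x_0$ lies between $0$ and $\mathbf e$, so it is preparable.

**Step 2. A random walk estimate.** Let $Y_j$ be i.i.d. with law $\nu$. Put $S_j=Y([1,j])$ and $L_j=S_j\cdot\mathbf e$. Let $P_n$ be the event that $L_j\ge0$ for all $j\le n$. The walk $L$ is centred and nondegenerate with bounded steps. The standard gambler's ruin estimates [7, Section 5.1] and the Berry–Esseen theorem give, for $s\ge0$,
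$$\mathbb P(P_n)\ge\frac c{\sqrt n},\qquad\mathbb P\Big(\min_{j\le n}(\pm L_j)\ge-s\Big)\le\frac{C(1+s)}{\sqrt n},\qquad\sup_y\mathbb P(L_n\in[y,y+s])\le\frac{C(1+s)}{\sqrt n}.\tag{7}$$

Let $F_j$ be the event that at least one of the following three conditions fails:
$$L_j\ge j^{1/8};\qquad|S_j|^2\le j^{11/10};\qquad|Y(I)|\le\tfrac14|I|+\tfrac1{16}j^{1/20}\ \text{ for all intervals }I\subset[1,j].\tag{8}$$
We claim that $\sum_j\mathbb E[1+L_j;\,P_j\cap F_j]<\infty$.

The last two conditions fail with probability at most $C\exp(-cj^{1/20})$, and $L_j\le j$. So their contribution is summable.

For the first condition, put $s=j^{1/8}$ and split the $j$ steps into three nearly equal parts. On $P_j\cap\{L_j<s\}$:

* the partial sums of the first part are nonnegative;
* the partial sums of the last part, read backwards, are at most $s$;
* given these two parts, the sum of the middle part lies in an interval of length $s$.

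By (7), this has probability at most $Cs^2j^{-3/2}$. Its contribution is at most $Cs^3j^{-3/2}=Cj^{-9/8}$, which proves the claim.

For $j\le n$, the Markov property and (7) give
$$\mathbb P(P_{2n}\cap F_j)\le Cn^{-1/2}\,\mathbb E[1+L_j;\,P_j\cap F_j].$$
Call $Y$ *$n$-good* if $P_n$ holds and no $F_j$ with $j_0\le j\le n$ occurs. If the constant $j_0$ is large enough, the claim and the lower bound on $\mathbb P(P_{2n})$ give
$$\mathbb P(Y\text{ is }n\text{-good})\ge cn^{-1/2}\quad\text{for all }n.\tag{9}$$

From $|S_j-jx_0|^2=r^2j^2-2rjL_j+|S_j|^2$ we get $|S_j-jx_0|\le rj-L_j+|S_j|^2/(2rj)$. Since $\frac18>\frac1{10}$, there is a constant $K$, independent of $n$, such that every $n$-good sequence satisfies
$$|S_j-jx_0|\le rj-12j^{1/10}+K\qquad(0\le j\le n).\tag{10}$$

**Step 3. Good locations occur at infinitely many scales.** Fix an even $N\ge\max(N_0,j_0)$ such that $rN/6>12N^{1/10}+2K$, and such that the preparation event for $x_0$ with $\delta=r/2$ has positive probability.

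Let $G_n(v)$ be the event that $(v,v+N]$ is prepared in this way and both outward sequences of $\xi$ are $n$-good. These three requirements are independent, so $\mathbb P(G_n(v))\ge c/n$ by (9).

We now use a second moment argument modelled on Peres's work on points of increase [8]. For $0\le v'-v\le n$,
$$\mathbb P(G_n(v)\cap G_n(v'))\le\frac C{n(1+v'-v)}.$$
Indeed, the two outer walks must stay nonnegative for $n$ steps. If $d=\lfloor(v'-v-N)/2\rfloor\ge1$, the two inner walks must also stay nonnegative for $d$ steps. These walks use disjoint sites, so (7) applies to each independently.

Let $V_n$ count the $v\in(3n,4n]$ for which $G_n(v)$ occurs. Then $\mathbb EV_n\ge c$ and $\mathbb EV_n^2\le C\log n$, so $\mathbb P(V_n\ge1)\ge c/\log n$.

For $n>N$, the variable $V_n$ depends only on the initial opinions and clocks in $[2n,6n]$. Along $n=10^i$ these variables are independent, and $\sum1/i=\infty$. So almost surely $V_n\ge1$ for infinitely many such $n$.

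By the first Borel–Cantelli lemma, the following also holds for all large $n$. For every $v\in(3n,4n]$, both outward sequences satisfy the third condition of (8) for all $j>n$. Thus, for infinitely many $n$, some $v\in(3n,4n]$ satisfies $G_n(v)$ and has $N$-regular outward sequences.

**Step 4. Such a location lies in a long cluster.** Let $\zeta=\eta_1$ on $J=(v,v+N]$, and $\zeta=\xi$ elsewhere. Then $|\zeta_u|\le3r/2\le\frac14$ on $J$. The boundary edges of $J$ did not ring before time $1$. So for $t\ge1$, $\eta_t$ is obtained from $\zeta$ by an averaging matrix, and Lemma 8 applies.

Suppose the cluster $\mathcal C$ of $v^*$ has size $\ell\le n$, with $i$ sites to the left of $J$ and $j$ sites to the right. By Lemma 8(i), (ii) and (10), its limit $x$ satisfies
$$\begin{aligned}\ell|x-x_0|&\le12\ell^{1/10}+\tfrac r2|\mathcal C\cap J|+r(i+j)-12(i^{1/10}+j^{1/10})+2K\\&\le r\ell-rN/6+12N^{1/10}+2K<r\ell.\end{aligned}$$
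This contradicts (6). So for infinitely many $n$, a cluster longer than $n$ meets $[0,6n]$. This contradicts (1). ∎

## 6. Proof of Theorem 2(b) and (c)

For a nonempty set $X\subset\mathbb R^k$, put $D(X)=\{y:\sup_{x\in X}|y-x|\ge1\}$. Both cases follow from one statement.

**Proposition 10.** *Let $0\in\operatorname{supp}\nu$. Suppose there are finitely many convex, positively homogeneous functions $g_i\ge0$ and a constant $A<1/(4\sigma^2)$ such that*
$$\sum_ig_i(x)^2\le A|x|^2,\qquad\nu(D(X))\le\sum_i\sup_Xg_i^2\tag{11}$$
*for all $x$, and for all $X$ contained in some fixed ball around $0$. Then strong consensus holds.*

In case (b), take the single function $g(x)=\sqrt A\,|x|$, with $A$ strictly between the limsup and $1/(4\sigma^2)$.

For a cube, the points with $|y|\ge1-\varepsilon$ lie within $O(\varepsilon)$ of a corner. So cubes with $k\ge3$ fall under (b).

For $k=2$, after rotation the normalised square is $\{|y_1|+|y_2|\le1\}$, and $\sigma^2=\frac13$. If $x$ is small and $y$ is a point of the square with $|y-x|\ge1$, then $y$ is near a corner $\mathbf e$. Put $t=1-y\cdot\mathbf e$. Then $|y|^2\le1-2t+2t^2$ and $|y-\mathbf e|\le2t$, so
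$$t(1-t-2|x|)\le-x\cdot\mathbf e+|x|^2/2.$$
For any fixed $\delta>0$, this gives $t\le(-x\cdot\mathbf e)_++\delta|x|$ when $x$ is small enough. The corner region $\{t\le t_0\}$ has measure $t_0^2/2$. So (11) holds with the four functions
$$g_{\mathbf e}(x)=\big((-x\cdot\mathbf e)_++\delta|x|\big)/\sqrt2$$
and $A=(1+2\delta)^2/2$. For small $\delta$ we have $4A\sigma^2=\frac23(1+2\delta)^2<1$.

*Proof of Proposition 10.* Taking $X=B[0,\varepsilon]$ in (11) gives
$$\nu\{|y|\ge1-\varepsilon\}\le C\varepsilon^2.\tag{12}$$
For sites $u<z$, define
$$\operatorname{ex}(u)=\sup_{b\ge u}\Big(|\xi([u,b])|-\tfrac14(b-u+1)\Big),\qquad X(u,z)=\bigcup_{b\ge z}B\big[\bar\xi((u,b]),\,(b-u)^{-3/4}\big].$$
By (4), $\operatorname{ex}(u)$ has an exponential tail. Say that $u$ *threatens* $z$ if
$$\operatorname{ex}(u)>\tfrac1{16}(z-u)^{1/20}\quad\text{or}\quad\xi_u\in D(X(u,z)).$$
This depends only on $(\xi_y)_{y\ge u}$. If $u$ does not threaten $z$, it threatens no $z'>z$.

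Fix a large even $N$. Call $v$ a *mark* if:

* $|\xi_u|\le\frac14$ on $(v,v+N]$;
* the right outward sequence is $N$-regular;
* $|\bar\xi((v,b])|\le\frac14$ for all $b>v$.

Marks have positive probability. Indeed, it suffices that $|\xi_u|\le\frac18$ on $(v,v+N]$ and that $\operatorname{ex}(v+N+j)\le\frac1{16}(j+N)^{1/20}$ for all $j\ge1$. These two events are independent, and both have positive probability for large $N$.

A mark $v\ge z$ is *visible from $z$* if no $u\in[z,v]$ threatens $v^*$.

**Claim.** *Almost surely, for every mark $v$, some mark is visible from $v+1$.*

**The claim implies the proposition.** Start at a mark $v_0$ and iterate the claim. By the monotonicity of threats, infinitely many marks $v$ are visible from $v_0+1$.

Almost surely $\operatorname{ex}(u)=O(\log(2+|u|))$. So if such a mark $v$ is large enough, then $\operatorname{ex}(u)\le\frac1{16}(v^*-u)^{1/20}$ for all $u\le v$, including $u\le v_0$. Its left outward sequence is then $N$-regular.

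Suppose there is no consensus, and apply Lemma 8 with $\zeta=\xi$. The site $u\le v$ from part (iii) satisfies $|\xi_u-x|\ge1$ and
$$|(b-u)x-\xi((u,b])|\le12\ell^{1/10}+2|u+1-a|\le28\ell^{1/10}\le(b-u)^{1/4}.$$
The last step holds because $b-u\ge\ell/2\ge N/6$ and $N$ is large. So $u$ threatens $v^*$, which forces $u\le v_0$. But $v-u\le\ell+7\ell^{1/10}=o(v)$ by (1). This is a contradiction for large $v$, and Lemma 7 gives strong consensus.

**Proof of the claim.** Let $H$ be the event that $0$ is a mark and no mark is visible from $1$. It depends only on $(\xi_u)_{u\ge1}$. Let $U_n$ be the event that no $u\in[-n,0]$ threatens $N/2$.

The events "$n$ is a mark visible from $0$, and no mark is visible from $n+1$" are disjoint for $n\ge0$. By stationarity,
$$\sum_n\mathbb P(H\cap U_n)\le1.\tag{13}$$
We assume $\mathbb P(H)>0$ and show that this series diverges.

*Conditioning.* Fix a large $L$. Let $\mathbb Q$ be $\mathbb P$ conditioned on $|\xi_u|\le1/L$ for $-L<u\le0$. Then $\mathbb Q(H)=\mathbb P(H)$. Under $\mathbb Q$, on $H$, every interval starting in $(-L,1]$ has an average of norm at most $\frac14$. Hence no site of $(-L,0]$ threatens $N/2$.

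*Resampling.* Starting from $\xi$ with law $\mathbb Q$, define $\xi'$ as follows. Put $\xi'_u=\xi_u$ for $u>-L$. For $j=L,L+1,\dots$, compute $D_j=D(X(-j,N/2))$ from $(\xi'_u)_{u>-j}$, and put $q_j=\nu(D_j)$. If $\xi_{-j}\in D_j$ and $q_j<1$, let $\xi'_{-j}$ be a fresh sample from $\nu(\cdot\mid D_j^c)$. Otherwise put $\xi'_{-j}=\xi_{-j}$.

When $q_j<1$, the conditional law of $\xi'_{-j}$ given the earlier stages is $\nu(\cdot\mid D_j^c)$. Writing $\operatorname{ex}'$ for the excess of $\xi'$, we therefore have
$$\mathbb Q(H\cap U_n)\ge\mathbb E_{\mathbb Q}\Big[\prod_{j=L}^n(1-q_j);\ H,\ \operatorname{ex}'(-j)\le\tfrac1{16}j^{1/20}\text{ for }L\le j\le n\Big].\tag{14}$$

*Few sites are resampled.* Let $\Gamma$ be the event that the following hold for all $j\ge L$:

1. $|\xi((-j,b])|\le(b+j)^{0.51}$ for all $b\ge0$;
2. at most $j^{0.03}$ indices $i\in[L,j]$ satisfy $|\xi_{-i}|\ge1-3i^{-0.49}$;
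3. $\operatorname{ex}(-j)\le j^{0.03}$.

Then $\mathbb Q(\Gamma)\to1$ as $L\to\infty$. For items 1 and 3, use Hoeffding's inequality, noting that the conditioned sites contribute at most $1$ to any sum. For item 2, (12) bounds the expected count up to $2j$ by $Cj^{0.02}$; apply Markov's inequality at $j=L,2L,4L,\dots$. We take $L$ large enough that $\mathbb Q(\Gamma\cap H)>0$ and that the estimates below hold.

On $\Gamma$, only sites counted in item 2 are resampled. To see this, suppose it holds before stage $j$. Then each interval sum has changed by at most $2j^{0.03}$. So the set $X(-j,N/2)$ computed from $\xi'$ lies in $B[0,3j^{-0.49}]$. Hence $D_j\subset\{|y|\ge1-3j^{-0.49}\}$, which closes the induction.

It follows that on $\Gamma$, for all $j\ge L$,
$$q_j\le Cj^{-0.98}\le\tfrac12,\qquad\operatorname{ex}'(-j)\le3j^{0.03}\le\tfrac1{16}j^{1/20}.$$
Since the $g_i$ are Lipschitz, (11) also gives, on $\Gamma$,
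$$\sqrt{q_j}\le\sqrt{M_j}+Cj^{-3/4},\qquad\text{where }M_j=\sum_i\sup_{b\ge0}g_i\big(\bar\xi((-j,b])\big)^2.\tag{15}$$

*Divergence.* Under $\mathbb P$, the averages $\bar\xi((-j,b])$, $b\ge0$, form a reversed martingale. Convexity of the $g_i$, Doob's $L^2$ inequality and (11) give $\mathbb EM_j\le4A\sigma^2/j$. By Fatou's lemma,
$$\Lambda:=\liminf_{n\to\infty}\frac1{\log n}\sum_{j=1}^nM_j\quad\text{satisfies}\quad\mathbb E\Lambda\le4A\sigma^2<1.$$

Perturbing $(\sqrt{M_j})$ by a square-summable sequence does not change $\Lambda$. Changing finitely many $\xi_u$ perturbs $\sqrt{M_j}$ by $O(1/j)$. By Kolmogorov's zero–one law, $\Lambda$ is almost surely a constant less than $1$. The same holds under $\mathbb Q\ll\mathbb P$.

By (15), on $\Gamma$ we get $\liminf_n(\log n)^{-1}\sum_{j=L}^nq_j<1$. Since $q_j\le\frac12$ and $q_j\to0$, it follows that $\prod_{j=L}^n(1-q_j)\ge1/n$ for infinitely many $n$. A nonincreasing summable sequence is $o(1/n)$, so these products are not summable.

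Now (14) gives $\sum_n\mathbb Q(H\cap U_n)=\infty$. Since $\mathbb Q$ is at most a constant multiple of $\mathbb P$, this contradicts (13). ∎

## 7. Proof of Theorem 3

**(a)** Let $\theta=h$. For $\theta'<h$, the set $\mathscr D_{\theta'}$ is disconnected. By (H), its components split $\operatorname{supp}\nu$ into finitely many parts, and there are at least two. This partition coarsens as $\theta'$ increases, so it is constant for $\theta'$ close to $h$. The convex hulls $K_1,\dots,K_s$ of its parts are therefore compact and at mutual distance at least $h$.

Call an edge *mixed* if its initial opinions lie in different sets $K_i$. Mixed edges exist almost surely. Suppose one is used by time $t$. Consider the first use of a mixed edge within its finite piece, between edges that have not rung by time $t$.

Until that moment, each opinion in the piece stays in its initial set. So the two opinions involved satisfy $x\in K_i$, $y\in K_j$ and $|x-y|\le h$, with $i\ne j$. Hence $x-y$ is the unique point of least norm in the convex set $K_i-K_j$.

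On the other hand, $x$ and $y$ are convex combinations of the initial opinions at disjoint sets of sites. So $x-y=\sum_u\alpha_u\xi_u$ for a nonzero, finitely supported vector $\alpha$ from a fixed countable family. Each such sum has an atomless law. Thus almost surely no mixed edge is ever used, and Lemma 5 applies. ∎

**(b)** The argument is a count in the spirit of Bramson and Griffeath [9]. Rescale to $[-1,1]$, so that $m=0$ and $\theta=1$.

The opinions $1$ and $-1$ never interact. By induction, each opinion either equals $\pm1$ or gives positive weight to some initial opinion in $(-1,1)$. There are only countably many weight vectors, so almost surely no opinion ever equals $0$.

A *run* is a maximal interval of opinions of the same sign. It is *pure* if all its opinions are $\pm1$. Give pure runs score $+1$ and all other runs score $-1$. We show that on a finite path the total score never decreases.

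An update inside a run preserves all signs and keeps a pure run pure. The edges leaving a pure run are blocked, so an update between runs involves two impure runs. Since $\mu\le\frac12$, the update weakly preserves the order of the two opinions, so at most one changes sign. There are three cases.

* If no run disappears, only the two impure runs are affected, and the score cannot fall.
* If a one-site run disappears in the interior, three runs of total score at most $-1$ become one run.
* If a one-site run disappears at an end of the path, two runs of total score $-2$ become one run.

In no case does the score decrease.

Let $\Delta_t$ be the probability that a pure run starts at $0$ at time $t$, minus the probability that an impure run does. Apply the monotonicity to long intervals whose boundary edges have not rung by time $t$. Restricting to such an interval changes the score by $O(1)$, so the ergodic theorem gives $\Delta_t\ge\Delta_0$.

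Initially a run starts at $0$ with probability $\frac12$, and a pure run starts there with probability $\frac12\sum_{j\ge1}(q/2)^j$. Therefore, for all $t$,
$$\mathbb P(|\eta_t(0)|=1)\ge\Delta_t\ge\Delta_0=\frac q{2-q}-\frac12>0.$$
Strong consensus fails, so by Lemma 7 there is no consensus. ∎

## 8. Proof of Corollary 4

**(i)** The cases $\theta\ne\theta_c$ follow from [3, 4], and the case $\theta=h>R$ is [3, Proposition 2.4]. It remains to treat $\theta=R\ge h$.

Suppose a gap $(\alpha,\beta)$ has length $\theta$ and, say, $\alpha$ is not an atom. As in [3], opinions below the gap stay strictly below $\alpha$, and opinions above it stay at least $\beta$. So the edges across the gap are always blocked.

Otherwise, each point of $\operatorname{conv}(\operatorname{supp}\nu)$ lies between two support points that are either less than $\theta$ apart, or are atoms exactly $\theta$ apart. Fill a finite path, in suitable proportions, with opinions near these two points, or equal to them in the atomic case. Every update is then permitted, and repeated sweeps bring all opinions close to their average. So the point is preparable.

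In dimension one, (B) says exactly that $m$ is not the midpoint. Proposition 9 now gives strong consensus.

**(ii)** Combine [4, Theorem 3.9] with Theorems 2(a) and 3(a).

**(iii)** Work in the affine hull of $S$. The function $f(x)=\max_{y\in S}|x-y|$ is convex. By Alexandrov's theorem, it has a second-order Taylor expansion at almost every point.

Let $m$ be such a point, and translate so that $m=0$. Let $R\mathbf e\in S$ be a farthest point from $0$. Since $f(x)\ge|x-R\mathbf e|$ with equality at $0$, we have $\nabla f(0)=-\mathbf e$. So $f(x)\le R-\mathbf e\cdot x+C|x|^2$ near $0$.

On $B[r\mathbf e,r]$ we have $|x|^2\le2r\,\mathbf e\cdot x$. Hence $f\le R$ on this ball for small $r>0$. This means $S\subset B[r\mathbf e,R-r]$, which is (B). ∎
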